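\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{On the well-posedness and the continuity of the probabilistic representation of a semilinear Neumann problem with oblique subgradients}
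\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the generalized backward stochastic variational inequality with oblique subgradients
\[
-dY_t+H(t,Y_t)\,\partial\varphi(Y_t)(dt+dA_t)\ni f(t,Y_t,Z_t)\,dt+g(t,Y_t)\,dA_t-Z_t\,dW_t,\qquad Y_T=\xi,
\]
where $\varphi$ is the indicator function of a closed convex set $\cO\subset\R^m$. We prove strong existence, uniqueness and stability for every bounded terminal value in two situations. In the first, the boundary of $\cO$ is $C^3$ and $H$ is only measurable in $(\omega,t)$ and Lipschitz in $y$. In the second, $H$ is smooth and symmetric and the boundary is $C^3$ near its non-extreme points; this includes every strictly convex set and every planar convex set. Conversely, uniqueness fails for some smooth symmetric $H$ as soon as one non-extreme boundary point has two normals. The solution is continuous with respect to $A$ in the uniform norm. This yields the continuity of the function $u(t,x):=Y_t^{t,x}$ associated with a possibly degenerate reflected diffusion.
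\end{abstract}

\noindent\textbf{Keywords or phrases:} Feynman--Kac formula; Obliquely reflected BSDEs; Oblique subgradients; Continuity w.r.t.\ initial data; Neumann boundary conditions.

\section{Introduction}

Backward stochastic differential equations (BSDEs) extend the Feynman--Kac formula to semilinear parabolic systems \cite{PP}. Pardoux and Zhang \cite{PZ} treated nonlinear Neumann conditions by adding an integral with respect to the boundary local time $A$ of a reflected diffusion. Maticiuc and R\u{a}\c{s}canu \cite{MR10} then allowed subdifferential operators in the equation and in the boundary condition. In these settings the candidate solution is $u(t,x)=Y_t^{t,x}$, and two facts have to be established first: the backward equation has a unique solution, and $u$ is continuous. The second is delicate, because the local times depend continuously on $(t,x)$ in the uniform norm, whereas the usual estimates ask for the total variation norm. It was proved in \cite{MR16} for generators independent of $Z$, and in \cite{PR17} without this restriction.

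These proofs rest on the monotonicity of the subdifferential. Monotonicity is lost when the subgradients are oblique, as in the system
\begin{equation}\label{PDE}
\left\{\begin{array}{ll}
-\dfrac{\partial u}{\partial t}-\mathcal L_tu+H(t,x,u)\,\partial\varphi(u)\ni f(t,x,u,\nabla u\,\sigma), & t\in[0,T),\ x\in\cD,\medskip\\
\dfrac{\partial u}{\partial n}+H(t,x,u)\,\partial\varphi(u)\ni g(t,x,u), & t\in[0,T),\ x\in\Bd(\cD),\medskip\\
u(T,x)=h(x), & x\in\overline\cD.
\end{array}\right.
\end{equation}
Here $u$ takes values in a closed convex set $\cO\subset\R^m$, $\varphi$ is the convex indicator function of $\cO$, $H$ is a coercive matrix and $\mathcal L_t=\frac12\mathrm{Tr}[\sigma\sigma^*D^2]+\la b,\nabla\ra$. The corresponding backward equation is
\begin{equation}\label{BSVI}
Y_t+\int_t^TH(r,Y_r)\,dK_r=\xi+\int_t^Tf(r,Y_r,Z_r)\,dr+\int_t^Tg(r,Y_r)\,dA_r-\int_t^TZ_r\,dW_r,
\end{equation}
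where $Y$ stays in $\cO$ and $dK_r$ points in the normal cone $\partial\varphi(Y_r)$.

For \eqref{BSVI} even the first fact has been available only in special cases, already when $A=0$. Normal reflection is due to G\'egout-Petit and Pardoux \cite{GP}. Orthants and the polyhedra of optimal switching have been treated under structural conditions on $f$ (see \cite{Ra,HT,BCR}). The general problem was posed by Gassous, R\u{a}\c{s}canu and Rotenstein \cite{GRR}, for smooth symmetric matrices. They obtained a unique strong solution when $H$ does not depend on $y$. When it does, they obtained a weak solution, in a Markovian framework and for $f$ independent of $Z$.

The closest result is due to Chassagneux and Richou \cite{CR}, who point out the lack of a backward counterpart of the Lions--Sznitman theory \cite{LS}. Besides Markovian existence theorems, they prove well-posedness in $C^2$ convex domains, for deterministic smooth symmetric $H$, provided that
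\begin{equation}\label{expmom}
\E\exp\Big(\lambda\int_0^T|Z^\xi_r|^2dr\Big)<\infty,\qquad\text{where }\xi=\E\xi+\int_0^TZ_r^\xi\,dW_r,
\end{equation}
for some $\lambda$ above a threshold determined by the coefficients. A bounded $\xi$ satisfies \eqref{expmom}, in general, only for small $\lambda$. They also give an example of non-uniqueness in a wedge, with $H$ prescribed separately on each face.

Our aim is to decide for which convex sets \eqref{BSVI} is well posed for \emph{all} bounded terminal values, and to derive the Feynman--Kac formula for \eqref{PDE}. The generator may depend on the whole matrix $Z$. We prove the following.
\begin{itemize}
\item If $\Bd(\cO)$ is $C^3$, the equation is well posed for every bounded coercive $H$ which is Lipschitz in $y$. Neither symmetry nor regularity in $(\omega,t)$ is needed. The statement is false for $C^{2,\alpha}$ boundaries, for every $\alpha<1$.
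\item If $H$ is smooth and symmetric, as in \cite{GRR}, it suffices that $\Bd(\cO)$ be $C^3$ near its non-extreme points. Uniqueness of the normal at these points is necessary. In particular, the problem of \cite{GRR} is well posed in all convex sets of $\R^m$ if and only if $m\le2$.
\item In both situations the solution depends continuously on $A$ in the uniform norm, and $u$ is continuous. The forward diffusion may be degenerate.
\end{itemize}
We consider only indicator functions, Lipschitz generators and bounded terminal values. The general convex functions of \cite{MR16,PR17,GRR} and the unbounded terminal values admitted in \cite{CR} are not treated here.

The proof is based on a function $\Phi(y,\tilde y)$, comparable to $|y-\tilde y|^2$, which is compatible with the reflection and \emph{jointly convex}. The use of convex two-point functions for terminal value problems goes back to Kendall \cite{Ke}; see \cite{CNR,ACNR} for normal reflection in non-convex domains. The form $\la H^{-1}(y-\tilde y),y-\tilde y\ra$ and exponential weights come from \cite{LS}, and norms adapted to oblique directions from Dupuis and Ishii \cite{DI}. Such functions are not convex, and their second derivatives produce the terms $|Y-\tilde Y|^2|Z|^2$ which lead to \eqref{expmom}. Our main point is that logarithmic cut-offs make these terms arbitrarily small compared with the Hessian of a bounded convex barrier. Near an extreme point the barrier exists without any smoothness. Near a smooth point we also lift the equation to a half-space of $\R^{m+1}$, where a single norm with a kink serves all the directions of reflection.

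Section 2 contains the assumptions and the a priori bounds. The main results are proved in Section 3, and the function $\Phi$ is constructed in Section 4, Annexes. Section 5 gives the counterexamples.

\section{Preliminaries}

Let $W$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\cF,\mathbb P)$, let $(\cF_t)$ be its augmented filtration, and fix $T>0$. We write $\|y\|_T=\sup_{t\le T}|y_t|$. The only property of the filtration that we use is martingale representation. Hence everything below also holds on a subinterval $[s,T]$, for $(\cF_t)$ or for the filtration generated by the increments of $W$ after $s$.

Let $\cO\subsetneq\R^m$ be closed and convex with nonempty interior. We may assume that $0\in\mathrm{int}(\cO)$. Denote by $\pi$ the projection on $\cO$, put $d_\cO(y)=|y-\pi y|$, and recall that
\[
\partial\varphi(y)=\{\nu\in\R^m:\la\nu,z-y\ra\le0\text{ for all }z\in\cO\},\qquad y\in\cO.
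\]
The \emph{singular set} $\Sigma$ is the closed set of boundary points having no neighbourhood in which $\Bd(\cO)$ is a $C^3$ hypersurface.

The data $(\xi,f,g,H,A)$ are subject to the following assumptions, in which $L\ge1$ and $f,g,H$ are progressively measurable.
\begin{itemize}
\item[(A1)] $A$ is continuous, adapted and non-decreasing, with $A_0=0$. For each $\lambda>0$ there is a constant $L_\lambda$ such that $\E[e^{\lambda(A_T-A_t)}\,|\,\cF_t]\le L_\lambda$ for all $t$.
\item[(A2)] $\xi$ is $\cF_T$-measurable with values in $\cO$, and $|\xi|,|f(t,0,0)|,|g(t,0)|\le L$. The maps $f(t,\cdot,\cdot):\R^m\times\R^{m\times d}\to\R^m$ and $g(t,\cdot):\R^m\to\R^m$ are $L$-Lipschitz.
\item[(A3)] $H(t,\cdot):\R^m\to\R^{m\times m}$ is $L$-Lipschitz, $|H|\le L$ and $\la Hv,v\ra\ge|v|^2/L$ for all $v\in\R^m$.
\item[(A4)] One of the following holds:
\begin{itemize}
\item[$(i)$] $\Sigma=\emptyset$;
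\item[$(ii)$] every point of $\Sigma$ is an extreme point of $\cO$, and $H$ is symmetric and $C^{1,2}$ in $(t,y)$, with derivatives bounded by $L$.
\end{itemize}
\end{itemize}
The geometric condition in $(ii)$ holds for every strictly convex set. It also holds for every planar convex set, since a planar boundary is a segment near each of its non-extreme points.

The letters $c,C$ denote positive constants which depend only on $\cO$, $m$, $d$, $L$, $(L_\lambda)$ and an upper bound for $T$.

\begin{definition}
Consider progressively measurable triples $(Y,Z,K)$ satisfying \eqref{BSVI}, where $Y$ is continuous and bounded, $\int_0^T|Z_r|^2dr<\infty$ a.s., and $K$ is continuous with bounded variation and $K_0=0$. Let $k_t=\left\updownarrow K\right\updownarrow_t$ be the total variation of $K$, and write $dK=\nu\,dk$ with $|\nu|=1$.

The triple is a \emph{solution} if $Y$ takes values in $\cO$ and $\nu_t\in\partial\varphi(Y_t)$, $dk$-a.e.

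For $\eps\ge0$, it is an \emph{$\eps$-solution} if $d_\cO(Y)\le\eps$, if $\nu_t\in\partial\varphi(\pi Y_t)$, $dk$-a.e., and if
\begin{equation}\label{kbound}
dk_t\le L^2\big[(1+|Y_t|)(dt+dA_t)+|Z_t|\,dt\big].
\end{equation}
\end{definition}

We shall regularize processes in time as follows. Let $Q$ be continuous and adapted, with $Q_0=0$ and $Q_t-t$ non-decreasing. For a bounded progressively measurable process $G$ and $\delta>0$, set
\begin{equation}\label{avg}
G^\delta_t=\frac1\delta\int_0^te^{-(Q_t-Q_r)/\delta}G_r\,dQ_r,\qquad\text{so that}\quad dG^\delta=\frac1\delta(G-G^\delta)\,dQ.
\end{equation}
In the time scale $Q$ this is a convolution with an approximate identity. Hence $G^\delta\to G$ in $L^2(dQ)$ along each path, as $\delta\to0$.

\begin{proposition}\label{apriori}
Assume (A1)--(A3).

$(a)$ Every solution satisfies $dk_t\le L\big(|f(t,Y_t,Z_t)|\,dt+|g(t,Y_t)|\,dA_t\big)$. In particular it is a $0$-solution.

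$(b)$ There are constants $R$ and $C_p$, depending only on $L$, $(L_\lambda)$, $T$ (and $p$), such that every $\eps$-solution satisfies
\[
\|Y\|_T\le R,\qquad \E\Big(\int_0^T|Z_r|^2dr\Big)^p+\E k_T^p\le C_p\quad\text{for all }p\ge1.
\]
\end{proposition}

\begin{proof}
$(a)$ Replace $\nu_t$ by $0$ whenever $\nu_t\notin\partial\varphi(Y_t)$, and take $Q_t=t+A_t+k_t$. The process
\[
P_t=\la\nu,Y\ra^\delta_t-\la\nu^\delta_t,Y_t\ra=\frac1\delta\int_0^te^{-(Q_t-Q_r)/\delta}\la\nu_r,Y_r-Y_t\ra\,dQ_r
\]
is non-negative, starts at $0$ and satisfies $dP=-\delta^{-1}P\,dQ-\la\nu^\delta,dY\ra$. Thus $\int_0^T\la\nu^\delta,dY\ra\le0$, and letting $\delta\to0$ gives $\int_0^T\la\nu,dY\ra\le0$ a.s. The same holds with $\nu\mathbf 1_{(s,t]}$ in place of $\nu$. Therefore $\int_0^\cdot\la\nu,dY\ra$ is non-increasing and its local martingale part vanishes. We obtain $\la\nu,H\nu\ra dk\le\la\nu,f\ra dt+\la\nu,g\ra dA$, which proves $(a)$.

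$(b)$ By \eqref{kbound} and It\^o's formula, for $\lambda=\lambda(L)$ large the process
\[
e^{\lambda(t+A_t)}(1+|Y_t|^2)-\frac12\int_0^te^{\lambda(r+A_r)}|Z_r|^2dr
\]
is a local submartingale. Since $Y$ is bounded, localization and (A1) give
\[
|Y_t|^2+\frac12\E\Big[\int_t^T|Z_r|^2dr\,\Big|\,\cF_t\Big]\le(1+L^2)e^{\lambda T}L_\lambda .
\]
The moment bounds follow from the energy inequalities for BMO martingales \cite{Ka} and from \eqref{kbound}.
\end{proof}

In the Markovian case the forward equation is that of \cite{MR16}. The set $\cD=\{\ell<0\}\subset\R^d$ is a bounded domain, with $\ell\in C_b^3(\R^d)$ and $|\nabla\ell|=1$ on $\Bd(\cD)=\{\ell=0\}$. The coefficients $b,\sigma$ are continuous and uniformly Lipschitz in $x$. For $(t,x)\in[0,T]\times\overline\cD$, the process $X^{t,x}$ takes values in $\overline\cD$ and solves
\[
X_s^{t,x}=x+\int_t^{s\vee t}b(r,X_r^{t,x})\,dr+\int_t^{s\vee t}\sigma(r,X_r^{t,x})\,dW_r-\int_t^{s\vee t}\nabla\ell(X_r^{t,x})\,dA_r^{t,x},
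\]
where $A^{t,x}$ vanishes on $[0,t]$ and increases only when $X^{t,x}\in\Bd(\cD)$. This pair exists and is pathwise unique \cite{LS}. By \cite[Proposition 1]{MR16},
\begin{equation}\label{forward}
\E\|X^{t,x}-X^{t',x'}\|_T^2+\E\|A^{t,x}-A^{t',x'}\|_T^2\le C'\big(|x-x'|^2+|t-t'|\big),
\end{equation}
with $C'$ independent of the initial data. It\^o's formula for $\ell(X^{t,x})$ writes $A^{t,x}$ as a bounded process plus a stochastic integral with bounded integrand. Hence $A^{t,x}$ satisfies (A1) uniformly in $(t,x)$.

\section{Main results}

Given two sets of data $(\xi,f,g,H,A)$ and $(\tilde\xi,\tilde f,\tilde g,\tilde H,\tilde A)$, with $\eps$-solutions $(Y,Z,K)$ and $(\tilde Y,\tilde Z,\tilde K)$, we put
\[
\cR_t=\int_0^t|(f-\tilde f)(r,Y_r,Z_r)|\,dr+\int_0^t|(g-\tilde g)(r,Y_r)|\,d\tilde A_r+\int_0^t|(H-\tilde H)(r,Y_r)|\,d\tilde k_r.
\]
We also write $\|(Y,Z)\|^2=\E\|Y\|_T^2+\E\int_0^T|Z_r|^2dr$.

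\begin{theorem}\label{wp}
Under (A1)--(A4), equation \eqref{BSVI} has a unique solution. If two sets of data satisfy (A1)--(A4) and $\tilde A=A$, then their solutions satisfy
\begin{equation}\label{stab}
\|(Y-\tilde Y,Z-\tilde Z)\|^2\le C\,\E\big[e^{CA_T}\big(|\xi-\tilde\xi|^2+\cR_T^2\big)\big].
\end{equation}
\end{theorem}

\begin{theorem}\label{contA}
Let $(\xi^n,f^n,g^n,H^n,A^n)$ and $(\xi,f,g,H,A)$ satisfy (A1)--(A4) with the same constants, and let $g$ and $H$ be continuous in $t$. Suppose that, for every $(y,z)$,
\[
|\xi^n-\xi|+\|A^n-A\|_T+\int_0^T|(f^n-f)(r,y,z)|\,dr+\|(g^n-g)(\cdot,y)\|_T+\|(H^n-H)(\cdot,y)\|_T\to0
\]
in probability. Then $\|(Y^n-Y,Z^n-Z)\|\to0$.
\end{theorem}

Now let $f(t,x,y,z)$, $g(t,x,y)$, $H(t,x,y)$ and $h(x)$ be deterministic continuous functions, defined for $x\in\overline\cD$, which satisfy (A2)--(A4) uniformly in $x$ (with $\xi=h(x)$). In case (A4--$ii$) we assume that $H$ does not depend on $x$. Let $Y^{t,x}$ be the solution of \eqref{BSVI} with data
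\[
h(X_T^{t,x}),\quad\mathbf 1_{[t,T]}(r)f(r,X_r^{t,x},y,z),\quad g(r,X_r^{t,x},y),\quad H(r,X_r^{t,x},y),\quad A^{t,x}.
\]

\begin{theorem}\label{contu}
The function $u(t,x):=Y_t^{t,x}$ is deterministic and continuous on $[0,T]\times\overline\cD$, and $Y_s^{t,x}=u(s,X_s^{t,x})$ for all $s\in[t,T]$.
\end{theorem}

\begin{remark}
By It\^o's formula and uniqueness, every $C^{1,2}$ solution of \eqref{PDE} equals $u$. When $f$ does not depend on $z$, the function $u$ solves \eqref{PDE} in the following viscosity sense, modelled on \cite{MPRZ}. Let $t<T$ and let $q\in\R^m$ satisfy $\la q,H(t,x,u(t,x))\nu\ra>0$ for all unit vectors $\nu\in\partial\varphi(u(t,x))$. If $\phi\in C^{1,2}$ and $\la q,u\ra-\phi$ has a local maximum at $(t,x)$, then at this point
\[
-\frac{\partial\phi}{\partial t}-\mathcal L_t\phi\le\la q,f\ra,\qquad\text{or else}\qquad x\in\Bd(\cD)\ \text{ and }\ \frac{\partial\phi}{\partial n}\le\la q,g\ra .
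\]
Indeed, suppose not. Since $u$ is continuous and the graph of $\partial\varphi$ is closed, the process $\la q,Y_s^{t,x}\ra-\phi(s,X_s^{t,x})$ has a strictly increasing bounded variation part until $(s,X_s^{t,x})$ leaves a small neighbourhood of $(t,x)$. Taking expectations contradicts the maximality.
\end{remark}

The three theorems follow from one estimate, which uses the test function constructed in the Annexes. We denote by $D\psi[a]$ and $D^2\psi[a]$ the first and second derivatives of a function $\psi$ in the direction $a$. The constant $R$ is that of Proposition \ref{apriori}.

\begin{proposition}\label{test}
Assume (A3)--(A4). There are constants $\eps_0\in(0,1]$ and $\Lambda\ge1$, depending only on $\cO$, $L$ and $R$, with the following properties. Put $B=\{y:|y|\le R,\ d_\cO(y)\le\eps_0\}$.

There is a progressively measurable field $\Gamma(t,y)\in\R^m$, $y\in B$, which is bounded by $\Lambda$, $C$-Lipschitz in $y$, and continuous in $t$ if $H$ is.

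For every $\mu\in(0,1]$ there are adapted fields $\Phi(t,\gamma,y,\tilde y)\in\R$ and $\Pi(t,\gamma,y,\tilde y)\in\R^m$, defined for $|\gamma|\le\Lambda$ and $y,\tilde y$ near $B$. The field $\Phi$ is $C^1$ in $(t,\gamma)$, and it is $C^2$ and symmetric in $(y,\tilde y)$. For $y,\tilde y\in B$ the field $\Pi$ is $C_\mu$-Lipschitz in $(t,\gamma,y,\tilde y)$ and, with $\Delta=|y-\tilde y|+\mu$ and $c,C$ independent of $\mu$:
\begin{itemize}
\item[$(a)$] $c\Delta^2\le\Phi\le C\Delta^2$;
\item[$(b)$] $|\Pi|\le C\Delta$, \ $|\nabla_\gamma\Phi|\le C\mu$ \ and \ $|\partial_t\Phi|+|\nabla_y\Phi-\Pi|+|\nabla_{\tilde y}\Phi+\Pi|\le C\Delta^2$;
\item[$(c)$] $D^2_{(y,\tilde y)}\Phi[(a,\tilde a)]\ge c|a-\tilde a|^2+c\Delta^2(|a|^2+|\tilde a|^2)$ for all $a,\tilde a\in\R^m$;
\item[$(d)$] if $d_\cO(y),d_\cO(\tilde y)\le\eps\le\eps_0$ and $\nu\in\partial\varphi(\pi y)$ is a unit vector, then
\[
\la\nabla_y\Phi,H(t,y)\nu\ra\ge-C\big(\Delta^2+\Delta|\Gamma(t,y)-\gamma|+\eps/\mu\big).
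\]
\end{itemize}
\end{proposition}

Let $G(t,y)$, $y\in B$, be a bounded progressively measurable field, uniformly Lipschitz in $y$. We apply \eqref{avg} for each fixed $y$ and set
\[
\mathbf m_\delta(G)=\Big(\E\int_0^T\sup_{y\in B}|G(t,y)-G^\delta(t,y)|^2\,dQ_t\Big)^{1/2}.
\]

\begin{lemma}\label{modulus}
If $\E Q_T<\infty$, then $\mathbf m_\delta(G)\to0$ as $\delta\to0$. If $G$ is continuous in $t$, the convergence is uniform over any family of processes $Q$ for which $\E Q_T^2$ is bounded.
\end{lemma}

\begin{proof}
For the first assertion, the Lipschitz property reduces the supremum to a finite net of $B$, and dominated convergence applies. For the second, let $\varpi$ be the bounded random modulus of continuity of $G$ in $t$, uniform over $B$. Since $t-r\le Q_t-Q_r$,
\[
|G(t,y)-G^\delta(t,y)|\le\int_0^\infty e^{-s}\varpi(\delta s)\,ds+e^{-Q_t/\delta}\sup|G|.
\]
The first term does not depend on $Q$ and tends to $0$ in every $L^p(\Omega)$. For the second we use $\int_0^Te^{-2Q_t/\delta}dQ_t\le\delta/2$.
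\end{proof}

\begin{lemma}[main estimate]\label{key}
Consider two sets of data satisfying (A1)--(A4) and two corresponding $\eps$-solutions, with $0\le\eps\le\eps_0$. Let $Q_t=t+A_t+\tilde A_t$. For all $\mu,\delta\in(0,1]$,
\begin{equation}\label{keyineq}
\|(Y-\tilde Y,Z-\tilde Z)\|^2\le C\,\E\big[e^{CQ_T}(|\xi-\tilde\xi|^2+\cR_T^2)\big]+C\Big(\frac\eps\mu+\frac\mu\delta+\sqrt\delta+\mathbf m_\delta(\Gamma)+\mathcal J\Big).
\end{equation}
Here $\mathcal J=0$ if $A=\tilde A$. In general, for every $\delta'\in(0,\delta]$,
\begin{equation}\label{J}
\mathcal J\le C_\mu\Big(\sqrt{\delta'}+\mathbf m_{\delta'}(g)+\frac1{\delta'}\big(\E\|A-\tilde A\|_T^2\big)^{1/2}\Big).
\end{equation}
\end{lemma}

We prove this lemma at the end of the section.

\begin{proof}[Proof of Theorem \ref{wp}]
\textit{Step 1. Stability and uniqueness.} Solutions are $0$-solutions. We take $\eps=0$ in \eqref{keyineq} and let $\mu\to0$, then $\delta\to0$. This gives \eqref{stab}. In particular $(Y,Z)$ is unique, and so is $K$ because $H$ is invertible.

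\smallskip
\textit{Step 2. Existence when $|f|,|g|\le L$.} For $\eps\in(0,\eps_0]$ put
\[
p_\eps(y)=L^2\,\frac{y-\pi y}{\max\{\eps,d_\cO(y)\}},
\]
and consider \eqref{BSVI} with $dK^\eps=p_\eps(Y^\eps)(dt+dA)$. This is a generalized BSDE with bounded Lipschitz coefficients. It has a solution $(Y^\eps,Z^\eps)$, obtained by Picard iteration with the weight $e^{\lambda(t+A_t)}$ (cf.\ \cite{PZ}), and $Y^\eps$ is bounded by (A1).

The function $\Theta=((d_\cO-\eps)^+)^2$ is convex and $C^1$, so $d\Theta(Y^\eps)\ge\la\nabla\Theta(Y^\eps),dY^\eps\ra$. Where $\nabla\Theta\ne0$, it is a positive multiple of the unit vector $\nu=p_\eps/L^2$, and
\[
\la\nu,L^2H\nu\,(dt+dA)-f\,dt-g\,dA\ra\ge0.
\]
Hence $\Theta(Y^\eps)$ is a bounded non-negative submartingale with terminal value $0$, and $d_\cO(Y^\eps)\le\eps$. Thus $(Y^\eps,Z^\eps,K^\eps)$ is an $\eps$-solution, and also an $\eps'$-solution for $\eps'\ge\eps$. Lemma \ref{key} gives
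\[
\limsup_{\eps,\eps'\to0}\|(Y^\eps-Y^{\eps'},Z^\eps-Z^{\eps'})\|^2\le C\big(\mu/\delta+\sqrt\delta+\mathbf m_\delta(\Gamma)\big).
\]
Letting $\mu\to0$ and then $\delta\to0$, we see that $(Y^\eps,Z^\eps)$ converges to a limit $(Y,Z)$, where $Y$ is continuous, bounded and $\cO$-valued.

The densities $U^\eps=p_\eps(Y^\eps)$ are bounded in $L^2((dt+dA)\,d\mathbb P)$, so a subsequence converges weakly to a progressively measurable $U$. Since $H(\cdot,Y^\eps)$ converges strongly, \eqref{BSVI} holds with $dK=U(dt+dA)$. For $z\in\cO$ the inequality $\la U^\eps,z-Y^\eps\ra\le0$ passes to the limit. Using a countable dense set of points $z$, we get $U\in\partial\varphi(Y)$ a.e. So $(Y,Z,K)$ is a solution.

\smallskip
\textit{Step 3. The general case.} For $N\ge L$ let $f_N,g_N$ be the projections of $f,g$ on the ball of radius $N$. Step 2, with $N$ in place of $L$, provides a solution $(Y^N,Z^N,K^N)$. The truncated data satisfy (A2) with the original $L$, so Proposition \ref{apriori} and \eqref{stab} hold uniformly in $N$. For $N'\ge N$ we have $|f_N-f_{N'}|\le|f_N-f|\le|f|^2/N$, and likewise for $g$. Hence $(Y^N,Z^N)$ is a Cauchy sequence. By \eqref{kbound}, the densities of $K^N$ with respect to $dt+dA$ are bounded in $L^2((dt+dA)\,d\mathbb P)$. We pass to the limit as in Step 2.
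\end{proof}

\begin{proof}[Proof of Theorem \ref{contA}]
Apply Lemma \ref{key} with $\eps=0$ and with the $n$-th data as the second set. By the Lipschitz property, the assumed convergences are uniform on bounded sets of $(y,z)$. The times where $|Z_r|>N$ contribute at most $C\int_0^T(1+|Z_r|)\mathbf 1_{\{|Z_r|>N\}}dr$ to the first integral in $\cR_T^n$. It follows that $\cR^n_T\to0$ in probability. By Proposition \ref{apriori} and (A1), the first term on the right of \eqref{keyineq} tends to $0$.

The fields $\Gamma$ and $g$ do not depend on $n$ and are continuous in $t$. So Lemma \ref{modulus} applies uniformly to the processes $Q^n_t=t+A_t+A^n_t$. We conclude by letting $n\to\infty$, $\delta'\to0$, $\mu\to0$ and $\delta\to0$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contu}]
Solve the equation on $[t,T]$ in the filtration of the increments of $W$ after $t$. The value at time $t$ is deterministic, and its constant extension to $[0,t]$ gives a solution on $[0,T]$. By uniqueness, $u(t,x)=Y_0^{t,x}$ is deterministic. If $(t_n,x_n)\to(t,x)$, then \eqref{forward} and the continuity of the coefficients give the hypotheses of Theorem \ref{contA}. Hence $u(t_n,x_n)\to u(t,x)$.

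Fix $s\in[t,T]$. Let $\zeta_n\in\overline\cD$ be $\cF_s$-measurable, with finitely many values and $|\zeta_n-X_s^{t,x}|\le1/n$. The solution on $[s,T]$ associated with the diffusion started at $(s,\zeta_n)$ is $\sum_{x'}\mathbf 1_{\{\zeta_n=x'\}}Y^{s,x'}$, whose value at time $s$ is $u(s,\zeta_n)$. By pathwise uniqueness and \eqref{forward}, applied conditionally on $\cF_s$, the forward processes converge to $(X^{t,x},A^{t,x}-A_s^{t,x})$. Theorem \ref{contA} on $[s,T]$ gives $Y_s^{t,x}=\lim u(s,\zeta_n)=u(s,X_s^{t,x})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
\textit{Step 1. Choice of $\gamma$.} The set $B$ is convex and contains $0$, so $Y$, $\tilde Y$ and their averages \eqref{avg} take values in $B$. We have $d(Y-Y^\delta)=dY-\delta^{-1}(Y-Y^\delta)dQ$. It\^o's formula for $|Y-Y^\delta|^2$ and Proposition \ref{apriori} therefore give
\begin{equation}\label{Yavg}
\E\int_0^T|Y_t-Y_t^\delta|^2\,dQ_t\le C\delta,
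\end{equation}
and the same holds for $\tilde Y$. The process $\gamma_t=\Gamma^\delta(t,Y_t^\delta)$ is continuous and adapted, and
\begin{equation}\label{gamma}
|\gamma_t|\le\Lambda,\qquad|d\gamma_t|\le\frac C\delta\,dQ_t,\qquad\E\int_0^T|\Gamma(t,Y_t)-\gamma_t|^2dQ_t\le C\big(\delta+\mathbf m_\delta(\Gamma)^2\big).
\end{equation}

\textit{Step 2. It\^o's formula.} Let $\Phi_t=\Phi(t,\gamma_t,Y_t,\tilde Y_t)$, define $\Pi_t$ and $\Delta_t$ in the same way, and put
\[
\cZ^2=|Z-\tilde Z|^2+\Delta^2(|Z|^2+|\tilde Z|^2).
\]
We estimate the terms of $d\Phi_t$ by Proposition \ref{test}. Note that $\Delta\le2R+1$.
\begin{itemize}
\item By $(c)$, the second order term is at least $c\cZ^2dt$.
\item By $(b)$ and \eqref{gamma}, $|\partial_t\Phi\,dt+\la\nabla_\gamma\Phi,d\gamma\ra|\le C(\Delta^2+\mu/\delta)\,dQ$.
\item By $(b)$,
\[
|\la\nabla_y\Phi,f(t,Y,Z)\ra+\la\nabla_{\tilde y}\Phi,\tilde f(t,\tilde Y,\tilde Z)\ra|\le C\Delta\big(\Delta+\cZ+|(f-\tilde f)(t,Y,Z)|\big).
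\]
\item Again by $(b)$, the measure $\la\nabla_y\Phi,g(t,Y)\ra dA+\la\nabla_{\tilde y}\Phi,\tilde g(t,\tilde Y)\ra d\tilde A$ differs from $\la\Pi,g(t,Y)\ra\,d(A-\tilde A)$ by at most $C\Delta^2dQ+C\Delta\,d\cR$.
\item We use $(d)$ at $Y$ and, by symmetry, at $\tilde Y$. Since $\Gamma$, $H$ and $\tilde H$ are Lipschitz,
\begin{multline*}
\la\nabla_y\Phi,H(t,Y)dK\ra+\la\nabla_{\tilde y}\Phi,\tilde H(t,\tilde Y)d\tilde K\ra\\
\ge-C\big(\Delta^2+|\Gamma(t,Y)-\gamma|+\eps/\mu\big)\,d(k+\tilde k)-C\Delta\,d\cR.
\end{multline*}
Moreover $\Delta^2d(k+\tilde k)\le C\Delta^2dQ+C\Delta\cZ\,dt$, by \eqref{kbound}.
\item By $(b)$, the martingale part $M$ satisfies $d[M]\le C\Delta^2\cZ^2dt$.
\end{itemize}
We absorb the products $\Delta\cZ$ by Young's inequality and set $\cE_t=e^{\lambda Q_t}$. By $(a)$, for a sufficiently large $\lambda$ independent of $\eps,\mu,\delta$,
\begin{equation}\label{ito}
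d(\cE\Phi)\ge\cE\big(c\cZ^2dt-C\Delta\,d\cR-C\,dN+dM\big)-G\,d(A-\tilde A),
\end{equation}
where
\[
dN=\frac\mu\delta\,dQ+\Big(|\Gamma(t,Y)-\gamma|+\frac\eps\mu\Big)d(k+\tilde k),\qquad G_t=\cE_t\la\Pi_t,g(t,Y_t)\ra.
\]
Define $J=\sup_t|\int_t^TG\,d(A-\tilde A)|$, $\mathcal J=\E J$ and
\[
\Xi=\cE_T\Phi_T+C\int_0^T\cE\Delta\,d\cR+C\cE_TN_T+J.
\]
All these variables are integrable, by (A1) and Proposition \ref{apriori}. Integrating \eqref{ito} over $[0,T]$ and taking expectations gives $\E\int_0^T\cE\cZ^2dt\le C\E\Xi$. Integrating over $[t,T]$ and using the Burkholder--Davis--Gundy inequality gives
\[
\E\|\cE\Delta^2\|_T\le C\E\Xi+C\E\Big[\|\cE\Delta^2\|_T^{1/2}\Big(\int_0^T\cE\cZ^2dt\Big)^{1/2}\Big].
\]
Since $\int_0^T\cE\Delta\,d\cR\le\|\cE\Delta^2\|_T^{1/2}\cE_T^{1/2}\cR_T$, Young's inequality yields
\[
\|(Y-\tilde Y,Z-\tilde Z)\|^2\le C\E\big[\cE_T\big(|\xi-\tilde\xi|^2+\mu^2+\cR_T^2+N_T\big)\big]+C\mathcal J.
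\]
By \eqref{kbound},
\[
\int_0^T|\Gamma(t,Y)-\gamma|\,d(k+\tilde k)\le C\Big(\int_0^T|\Gamma(t,Y)-\gamma|^2dQ\Big)^{1/2}\Big(Q_T+\int_0^T(|Z|^2+|\tilde Z|^2)dt\Big)^{1/2}.
\]
Now \eqref{keyineq} follows from \eqref{gamma} and the moment bounds.

\smallskip
\textit{Step 3. The term $\mathcal J$.} Put
\[
\bar G_t=\cE_t\big\la\Pi(t,\gamma_t,Y_t^{\delta'},\tilde Y_t^{\delta'}),\,g^{\delta'}(t,Y_t^{\delta'})\big\ra.
\]
The Lipschitz property of $\Pi$ and \eqref{Yavg} give $\E\int_0^T|G-\bar G|\,dQ\le C_\mu(\sqrt{\delta'}+\mathbf m_{\delta'}(g))$. Also $|\bar G|\le C\cE_T$ and $|d\bar G|\le C_\mu\cE_T\,dQ/\delta'$. We use $|d(A-\tilde A)|\le dQ$ for $G-\bar G$ and integrate by parts for $\bar G$:
\[
J\le\int_0^T|G-\bar G|\,dQ+C_\mu\cE_T\Big(1+\frac{Q_T}{\delta'}\Big)\|A-\tilde A\|_T.
\]
This proves \eqref{J}.
\end{proof}

\section{Annexes: a convex test function}

We prove Proposition \ref{test}. Put $\cO_R=\cO\cap\{|y|\le R\}$. Throughout this section $v=y-\tilde y$ and $\hat a=a-\tilde a$.

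A \emph{barrier} is a smooth function $\psi$ on a neighbourhood of $\cO_R$ such that $(D\psi[a])^2\le D^2\psi[a]$ for all $a$. If $\varsigma$ is smooth, positive and concave, then $\psi=-\log\varsigma$ is a barrier, because
\begin{equation}\label{barrier}
D^2\psi[a]=(D\psi[a])^2-D^2\varsigma[a]/\varsigma.
\end{equation}
We fix a smooth function $\alpha_0:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a small parameter $\kappa\in(0,1)$, chosen separately in Lemmas \ref{corner} and \ref{flat}, we write $s_1=e^{-1/\kappa}$ and $s_2=e^{-2/\kappa}$.

\subsection{The half-space}

For $r>0$, the norm $|v|+3\Lambda|r|$ on $\R^m\times\R$ increases in all the directions $(\gamma,1)$ with $|\gamma|\le\Lambda$. We round off its kink at scale $\mu$. The result depends on $\gamma$ only through terms of order $\mu$, which is why no regularity of $H$ in time is needed.

\begin{lemma}\label{half}
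Let $\Lambda\ge1$ and $\mu\in(0,1]$. There is a smooth function $F(\gamma,v,r)$, even in $(v,r)\in\R^m\times\R$, with the following properties for $|\gamma|\le\Lambda$. Here $\Delta_0=|v|+|r|+\mu$ and the constants depend only on $\Lambda$.
\begin{itemize}
\item[$(i)$] $\Delta_0^2\le F\le C\Delta_0^2$, \ $|\nabla_{(v,r)}F|\le C(|v|+|r|)$ \ and \ $|\nabla_\gamma F|\le C\mu\Delta_0$;
\item[$(ii)$] $D^2_{(v,r)}F\ge cI$;
\item[$(iii)$] $\la\nabla_vF,\gamma\ra+\partial_rF\ge-C\Delta_0\,r^-/\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta(r)=\sqrt{r^2+\mu^2}$ and $\zeta(r)=\mu r/\beta(r)$. We have $\beta''=\mu^2/\beta^3$, $\zeta'=(1-\beta'^2)^{3/2}$ and $\zeta''=-3\mu r\beta^{-2}\beta''$. Hence
\begin{equation}\label{zeta}
|\zeta|\le\mu\wedge|r|,\qquad0\le1-\zeta'\le\tfrac32|\beta'|,\qquad|\zeta''|\le\tfrac32\beta''.
\end{equation}
For $p\in\R^m$ and $\beta>0$ define
\[
N(p,\beta)=\sqrt{|p|^2+\mu^2}+3\Lambda\beta,\qquad F_0(p,\beta)=N^2+|p|^2,
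\]
and set
\[
F(\gamma,v,r)=F_0\big(v-\gamma\zeta(r),\beta(r)\big)+r^2.
\]
After this substitution $\Delta_0\le N\le C\Delta_0$ and $|\nabla_{(v,r)}N|\le C\min\{1,(|v|+|r|)/\mu\}$. Together with $\nabla_\gamma F=-\zeta\nabla_vF$, this gives $(i)$.

The function $N^2$ is convex in $(p,\beta)$, $|\nabla_pF_0|\le4N$ and $\partial_\beta F_0=6\Lambda N$. So the second derivative of $F$ in a direction $(\hat a,s)$ is at least
\[
2|\hat a-\gamma\zeta's|^2+2s^2+\big(6\Lambda N\beta''-4\Lambda N|\zeta''|\big)s^2.
\]
The last term is non-negative by \eqref{zeta}, and $(ii)$ follows. Finally,
\[
\la\nabla_vF,\gamma\ra+\partial_rF=(1-\zeta')\la\nabla_pF_0,\gamma\ra+6\Lambda N\beta'+2r\ge6\Lambda N(\beta'-|\beta'|)+2r.
\]
Since $\beta'=r/\beta$ and $\beta\ge\mu$, we obtain $(iii)$.
\end{proof}

\subsection{The singular points}

\begin{lemma}\label{corner}
Suppose that all the points of $\Sigma$ are extreme points of $\cO$, and let $\eta>0$. There are a barrier $\psi_1$ and a smooth function $\alpha$ with values in $[0,1]$, equal to $1$ on an open set $V\supset\Sigma\cap\cO_R$, such that near $\cO_R$
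\begin{equation}\label{alpha}
\alpha|a|^2+(D\alpha[a])^2+|D^2\alpha[a]|\le\eta\,D^2\psi_1[a]\qquad\text{for all }a.
\end{equation}
If $\Sigma\cap\cO_R=\emptyset$, we take $\alpha=\psi_1=0$ and $V=\emptyset$.
\end{lemma}

\begin{proof}
Let $p\in\Sigma\cap\cO_R$. The convex hull of $\{(y,|y-p|^2):y\in\cO_R\}$ is compact. Since $p$ is extreme, its only point above $p$ is $(p,0)$. We separate it strictly from $(p,s_2/2)$ by a hyperplane, which cannot be vertical. This gives a vector $q_p$ such that
\[
\varsigma_p(y):=s_2/2+\la q_p,p-y\ra-|y-p|^2>0\quad\text{on }\cO_R.
\]
Finitely many of the open sets $\{\varsigma_p<s_2\}$ cover $\Sigma\cap\cO_R$. Mollifying the minimum of the corresponding functions, we get a smooth $\varsigma$ with $D^2\varsigma\le-2I$, $\varsigma>0$ on $\cO_R$ and $\varsigma<s_2$ on $\Sigma\cap\cO_R$.

Put $\psi_1=-\log\varsigma$, $\alpha=\alpha_0(\kappa\psi_1)$ and $V=\{0<\varsigma<s_2\}$. As $\psi_1$ is a barrier, $(D\alpha[a])^2+|D^2\alpha[a]|\le C\kappa D^2\psi_1[a]$, with $C$ depending only on $\alpha_0$. Where $\alpha\ne0$ we have $\varsigma\le s_1$, so $|a|^2\le s_1D^2\psi_1[a]$ by \eqref{barrier}. It remains to take $\kappa$ small.
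\end{proof}

\subsection{The regular points}

Let $\rho(y)=\inf\{\lambda>0:y\in\lambda\cO\}-1$. This function is convex and Lipschitz, $\cO=\{\rho\le0\}$ and $\Bd(\cO)=\{\rho=0\}$. By the implicit function theorem, $\rho$ is $C^3$ near $\Bd(\cO)\setminus\Sigma$. The next lemma provides a lifting $y\mapsto(y,\chi(y))$ of $\cO$ into a half-space, whose second order terms are negligible compared with the Hessian of a barrier.

\begin{lemma}\label{flat}
Let $\mathcal C\subset\cO_R\setminus\Sigma$ be compact and let $\eta>0$. There are an open set $U\supset\mathcal C$, a barrier $\psi_2$ whose domain contains $U$, and a smooth $\vartheta:\R\to\R$ with $0\le\vartheta'\le1$ and $\vartheta(r)=r$ for $r\ge0$, such that $\chi=\vartheta\circ\rho$ is $C^3$ on $U$ and
\begin{equation}\label{twopoint}
|v|\,\big|D^2\chi(y)[a]-D^2\chi(\tilde y)[\tilde a]\big|\le\eta\big(|\hat a|^2+|v|^2\cN_2^2\big)
\end{equation}
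for all $y,\tilde y\in U$ and $a,\tilde a\in\R^m$, where
\[
\cN_2^2=D^2\psi_2(y)[a]+D^2\psi_2(\tilde y)[\tilde a]+2|a|^2+2|\tilde a|^2.
\]
\end{lemma}

\begin{proof}
\textit{Step 1. Construction.} Let $P=\mathcal C\cap\Bd(\cO)$ and let $P_\tau$ be its closed $\tau$-neighbourhood. Fix $\tau_0\in(0,1]$ such that $\rho$ is $C^3$ near $P_{2\tau_0}$. Let $M\ge1$ bound the Lipschitz constant of $\rho$ and, on $P_{2\tau_0}$, both $|D^2\rho|$ and the Lipschitz constant of $\nabla\rho$. Let $\varpi$ be the modulus of continuity of $D^3\rho$ on $P_{2\tau_0}$. By compactness there are $s_0>0$ and an open set $U_0\supset\mathcal C$ with $U_0\cap\{|\rho|\le s_0\}\subset P_{\tau_0}$.

Take $\kappa$ so small that $s_1\le s_0$. Define $\vartheta(0)=0$ and
\[
\vartheta'(r)=\alpha_0\big(-\kappa\log(s_2-r)\big)\quad\text{for }r<s_2,\qquad\vartheta'(r)=1\quad\text{for }r\ge s_2.
\]
Then $\vartheta'=1$ on $[0,\infty)$ and $\vartheta'(r)=0$ when $s_2-r\ge s_1$. For $r<s_2$,
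\begin{equation}\label{theta}
|\vartheta''(r)|\le\frac{C\kappa}{s_2-r},\qquad|\vartheta'''(r)|\le\frac{C\kappa}{(s_2-r)^2}.
\end{equation}
In this proof $C$ depends only on $\alpha_0$. Put
\[
U=U_0\cap\{\rho<s_2/2\},\qquad s(y)=s_2-\rho(y),\qquad U_1=\{y\in U:s(y)\le s_1\}\subset P_{\tau_0}.
\]
The function $\chi$ is constant on $U\setminus U_1$, and $\rho$ is $C^3$ near $U_1$. So $\chi\in C^3(U)$.

Write $q_y(a)=D^2\rho(y)[a]\ge0$ and $l_y(a)=D\rho(y)[a]$. The second derivative of $-\log s$ in the direction $a$ is $q_y(a)/s+l_y(a)^2/s^2$. Let $\psi_2=-\log(s_2-\bar\rho)$, where $\bar\rho$ is a mollification of $\rho$. Mollifications are convex and converge uniformly on $\R^m$ and in $C^2$ on $P_{\tau_0}$. So we may assume that $\psi_2$ is a barrier on $\{\rho<s_2/2\}$ and that $|D^2\psi_2-D^2(-\log s)|\le1$ on $U_1$. Then, for $y\in U_1$,
\begin{equation}\label{layer}
|a|\le\cN_2,\qquad q_y(a)\le s(y)\cN_2^2,\qquad|l_y(a)|\le s(y)\cN_2.
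\end{equation}
The same holds for $(\tilde y,\tilde a)$ if $\tilde y\in U_1$.

\smallskip
\textit{Step 2. The estimate.} By symmetry assume $s(y)\le s(\tilde y)$. If $y\notin U_1$, both Hessians in \eqref{twopoint} vanish. Let $y\in U_1$ and write $\rho=\rho(y)$, $\tilde\rho=\rho(\tilde y)$. The difference of the Hessians is $I_1+I_2+I_3$, where
\begin{align*}
I_1&=\big(\vartheta'(\rho)-\vartheta'(\tilde\rho)\big)q_y(a)+\big(\vartheta''(\rho)-\vartheta''(\tilde\rho)\big)l_y(a)^2,\\
I_2&=\vartheta''(\tilde\rho)\big(l_y(a)^2-l_{\tilde y}(\tilde a)^2\big),\qquad I_3=\vartheta'(\tilde\rho)\big(q_y(a)-q_{\tilde y}(\tilde a)\big),
\end{align*}
and $I_2=I_3=0$ if $\tilde y\notin U_1$. On $[\tilde\rho,\rho]$ we have $s_2-r\ge s(y)$. So \eqref{theta} and \eqref{layer} give
\[
|I_1|\le C\kappa M|v|\cN_2^2.
\]
Now let $\tilde y\in U_1$. We have $|l_y(a)+l_{\tilde y}(\tilde a)|\le2s(\tilde y)\cN_2$ and $|l_y(a)-l_{\tilde y}(\tilde a)|\le M(|\hat a|+|v||a|)$. Hence
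\[
|I_2|\le C\kappa M\cN_2\big(|\hat a|+|v|\cN_2\big).
\]
To estimate $I_3$, let $\tau\in(0,\tau_0]$. If $|v|\ge\tau$, then \eqref{layer} gives $|I_3|\le(s_1/\tau)|v|\cN_2^2$.

If $0<|v|<\tau$, we use the argument behind Glaeser's inequality \cite{Gl}. The function $j(t)=q_{y-tv/|v|}(a)$ is non-negative on $[-\tau,\tau]$, and $|j'(t)-j'(0)|\le\varpi(\tau)|a|^2$ there. From $j(\pm\tau)\ge0$ we get $|j'(0)|\le j(0)/\tau+\varpi(\tau)|a|^2$. Consequently
\[
|q_y(a)-q_{\tilde y}(a)|\le\big(s_1/\tau+2\varpi(\tau)\big)|v|\cN_2^2.
\]
The Cauchy--Schwarz inequality for the form $q_{\tilde y}$ gives
\[
|q_{\tilde y}(a)-q_{\tilde y}(\tilde a)|\le2\sqrt{Ms_1}\,\cN_2|\hat a|+M|\hat a|^2.
\]
In all cases, the left side of \eqref{twopoint} is therefore at most
\[
C\Big(M\tau+\varpi(\tau)+\kappa M+\frac{s_1}\tau+\sqrt{Ms_1}\Big)\big(|\hat a|^2+|v|^2\cN_2^2\big).
\]
We choose first $\tau$ and then $\kappa$ small.
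\end{proof}

\subsection{Proof of Proposition \ref{test}}

\textit{Step 1. Definition.} Let $\Lambda=2L^2(R+1)$ and let $F$ be given by Lemma \ref{half}. The parameters $\theta,\eta\in(0,1)$ will be fixed in Step 2. Take $\psi_1,\alpha,V$ from Lemma \ref{corner}. Then take $\psi_2,\chi,U$ from Lemma \ref{flat} with $\mathcal C=\cO_R\setminus V$. For $\eps_0$ small, $B$ is contained in $U\cup V$ and in the domains of the barriers. Put
\[
\psi=\psi_1+\psi_2+|\cdot|^2,\qquad w=\exp\big(\theta\psi(y)+\theta\psi(\tilde y)\big),\qquad\varkappa=(1-\alpha(y))(1-\alpha(\tilde y)).
\]
With $S=H^{-1}$ and $r=\chi(y)-\chi(\tilde y)$, define $\Phi=w\Psi$, where
\begin{equation}\label{Psi}
\Psi=\alpha(y)\big(\la S(t,y)v,v\ra+\mu^2\big)+\alpha(\tilde y)\big(\la S(t,\tilde y)v,v\ra+\mu^2\big)+\varkappa^2F(\gamma,v,r).
\end{equation}
In case (A4--$i$) we have $\alpha=0$, so the terms containing $S$ are absent. The last term vanishes if $y\in V$ or $\tilde y\in V$, and otherwise $y,\tilde y\in U$. Hence $\Phi$ has the required regularity. It is symmetric because $F$ is even.

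\smallskip
\textit{Step 2. Convexity.} In this step $c_0,C_0$ denote constants independent of $\theta$, $\eta$ and $\mu$. The symbols $D,D^2$ refer to the direction $(a,\tilde a)$ in the variables $(y,\tilde y)$. Set
\[
\cN^2=D^2\psi(y)[a]+D^2\psi(\tilde y)[\tilde a],\qquad\cB^2=|\hat a|^2+\varkappa^2(Dr)^2,
\]
with $\varkappa Dr=0$ if $y\in V$ or $\tilde y\in V$. The coefficients in \eqref{Psi} satisfy
\[
\alpha(y)+\alpha(\tilde y)+\varkappa^2\ge1-\varkappa+\varkappa^2\ge\tfrac34.
\]
Since $0\le\vartheta'\le1$, we have $|r|\le C_0|v|$. Therefore $c_0\Delta^2\le\Psi\le C_0\Delta^2$.

The function $F_1=\la S(t,y)v,v\ra+\mu^2$ satisfies
\[
|DF_1|\le C_0\Delta(|\hat a|+\Delta|a|),\qquad D^2F_1\ge c_0|\hat a|^2-C_0\Delta^2|a|^2,
\]
and similarly with $\tilde y$ in place of $y$. For $F_2=F(\gamma,v,r)$, Lemma \ref{half} gives
\[
|DF_2|\le C_0\Delta(|\hat a|+|Dr|),\qquad D^2F_2\ge c_0\big(|\hat a|^2+(Dr)^2\big)-C_0|v|\,|D^2r|.
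\]
By \eqref{twopoint}, $|v||D^2r|\le\eta(|\hat a|^2+\Delta^2\cN^2)$. By \eqref{alpha}, $\alpha(y)|a|^2+\alpha(\tilde y)|\tilde a|^2\le\eta\cN^2$. Also by \eqref{alpha}, the first derivatives of $\alpha(y)$, $\alpha(\tilde y)$ and $\varkappa$ are bounded by $C_0\sqrt\eta\,\cN$, and their second derivatives by $C_0\eta\cN^2$. We apply the Leibniz rule to \eqref{Psi}. Since $D(\varkappa^2)=2\varkappa D\varkappa$, each occurrence of $Dr$ carries a factor $\varkappa$. We obtain
\[
|D\Psi|\le C_0\Delta\big(\cB+\sqrt\eta\,\Delta\cN\big),\qquad D^2\Psi\ge c_0\cB^2-C_0\sqrt\eta\big(\cB^2+\Delta^2\cN^2\big).
\]
As $\psi_1,\psi_2$ are barriers, $|Dw|\le C_0\theta w\cN$. Also $D^2w\ge\theta w\cN^2$. Hence
\[
w^{-1}D^2\Phi\ge c_0\cB^2+c_0\theta\Delta^2\cN^2-C_0\theta\,\cB\Delta\cN-C_0\sqrt\eta\big(\cB^2+\Delta^2\cN^2\big).
\]
Fix $\theta\le c_0^2/C_0^2$, so that the third term is at most half the sum of the first two. Then fix $\eta$ with $C_0\sqrt\eta\le c_0\theta/4$. We get
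\[
D^2\Phi\ge\tfrac14c_0\theta\,w\,\big(\cB^2+\Delta^2\cN^2\big).
\]
From now on $\alpha$, $\chi$ and $\psi$ are fixed; they depend only on $\cO$, $L$ and $R$. The weight $w$ is bounded above and below on $B\times B$, and $\cN^2\ge|a|^2+|\tilde a|^2$. This proves $(a)$ and $(c)$.

\smallskip
\textit{Step 3. First derivatives.} Define
\[
\Pi=w\Big[2\big(\alpha(y)+\alpha(\tilde y)\big)S(t,y)v+\varkappa^2\big(\nabla_vF+\partial_rF\,\nabla\chi(y)\big)\Big].
\]
It is $C_\mu$-Lipschitz and $|\Pi|\le C\Delta$. Differentiating $w$, $\alpha$, $\varkappa$ or $S$ in $\Phi$ produces terms of order $\Delta^2$. So does replacing $S(t,\tilde y)$ by $S(t,y)$, or $\nabla\chi(\tilde y)$ by $\nabla\chi(y)$, because $\nabla\chi$ is Lipschitz on the compact set $B\setminus V$. Together with Lemma \ref{half}$(i)$, this proves $(b)$.

\smallskip
\textit{Step 4. The boundary inequality.} Let $P=\mathcal C\cap\Bd(\cO)$. Choose a smooth cut-off $\iota$ with values in $[0,1]$, equal to $1$ near $P$, and compactly supported in an open set where $\rho$ is $C^3$, $\rho>-1/2$ and $|y|<R+1$. On this set Euler's identity $\la\nabla\rho(y),y\ra=\rho(y)+1$ gives $|\nabla\rho|\ge1/(2R+2)$. Therefore
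\[
\Gamma(t,y)=\iota(y)\,\frac{H(t,y)\nabla\rho(y)}{\la H(t,y)\nabla\rho(y),\nabla\rho(y)\ra}
\]
is bounded by $\Lambda$ and has the announced regularity.

Let $y,\tilde y,\nu,\eps$ be as in $(d)$. By $(b)$ it suffices to estimate $\la\Pi,H(t,y)\nu\ra$. For the first part of $\Pi$, which occurs only when $H$ is symmetric,
\[
\la S(t,y)v,H(t,y)\nu\ra=\la v,\nu\ra\ge\la\pi y-\pi\tilde y,\nu\ra-2\eps\ge-2\eps.
\]
For the second part assume $\varkappa\ne0$. Then $y\in B\setminus(V\cup\mathrm{int}(\cO))$, and these compact sets decrease to $P$ as $\eps_0\to0$. So, for $\eps_0$ small, $\iota(y)=1$ and $\nu=\nabla\rho(\pi y)/|\nabla\rho(\pi y)|$. It follows that
\[
|H(t,y)\nu-\lambda\Gamma(t,y)|\le C\eps\qquad\text{for some }\lambda\in(0,C].
\]
Since $\rho(y)\ge0$, we have $\nabla\chi(y)=\nabla\rho(y)$, hence $\la\nabla\chi(y),\Gamma(t,y)\ra=1$. Also $r\ge-\rho(\tilde y)^+\ge-C\eps$. By Lemma \ref{half}$(iii)$,
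\begin{align*}
\la\nabla_vF+\partial_rF\,\nabla\chi(y),\Gamma(t,y)\ra&=\la\nabla_vF,\gamma\ra+\partial_rF+\la\nabla_vF,\Gamma(t,y)-\gamma\ra\\
&\ge-C\eps/\mu-C\Delta|\Gamma(t,y)-\gamma|.
\end{align*}
This proves $(d)$.\qed

\section{Counterexamples}

In this section $A=0$, $g=0$, and $W$ stands for the first coordinate of the Brownian motion. We drop the normalization $0\in\mathrm{int}(\cO)$.

\begin{theorem}\label{counter}
$(a)$ Suppose that some non-extreme boundary point of $\cO$ has two distinct unit normals. Then there are $C_b^\infty$ functions $f=f(y)$ and $H=H(y)$, with $H$ symmetric and uniformly positive definite, and a bounded $\xi$, for which \eqref{BSVI} has two solutions.

$(b)$ For every $\alpha\in(0,1)$ there are a compact convex set $\cO\subset\R^2$, with $C^{2,\alpha}$ boundary of positive curvature, and data satisfying (A1)--(A3), for which \eqref{BSVI} has two solutions.
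\end{theorem}

The midpoint of an edge of a polytope of dimension $m\ge3$ satisfies the hypothesis of $(a)$. Together with Theorem \ref{wp}, this gives the following.

\begin{corollary}
Consider data satisfying (A1)--(A3), with $H$ symmetric and $C^{1,2}$ with bounded derivatives. If $m\le2$, equation \eqref{BSVI} has a unique solution for every closed convex set with nonempty interior. If $m\ge3$, uniqueness fails for some such data in every convex polytope with nonempty interior.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{counter}]
$(a)$ Place the point at the origin. There is $a\ne0$ with $\pm2a\in\cO$. The two normals $\nu_1,\nu_2$ are orthogonal to $a$, so they are normal at every point of $[-2a,2a]$. They are linearly independent because $\mathrm{int}(\cO)\ne\emptyset$.

Fix $q\in\mathrm{int}(\cO)$ and choose $w$ such that $w_1=q+w$ and $w_2=q-w$ satisfy $\la w_i,\nu_i\ra>0$. Since $\la q,\nu_1\ra<0$, there is a linear form $l$ with $l(a)=1$ and $l(q)=0$. Adding a multiple of $a$ to $w$, we may assume $l(w)=0$. The matrices
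\[
H_i=\frac{w_iw_i^*}{\la w_i,\nu_i\ra}+I-\nu_i\nu_i^*
\]
are symmetric and positive definite, and $H_i\nu_i=w_i$.

Let $b_1,b_2\ge0$ be smooth, with the same positive integral and with compact supports in $(-\eps,0)$ and $(0,\eps)$ respectively. Let $v_i$ solve $v_i-\frac12v_i''=b_i$ on $[-1,1]$, with $v_i(\pm1)=0$. The Green function of this problem is a positive multiple of
\[
\sinh\big(\sqrt2\,(1+x\wedge x')\big)\,\sinh\big(\sqrt2\,(1-x\vee x')\big).
\]
Its logarithm is Lipschitz in $x'\in[-\frac12,\frac12]$, uniformly in $x\in(-1,1)$. Hence $v_i>0$ on $(-1,1)$, and $v_1/v_2\to1$ uniformly as $\eps\to0$. Fix $\eps$ so small that $q+\frac{v_1-v_2}{v_1+v_2}w\in\cO$ on $(-1,1)$. Multiply $b_1,b_2$ by a common small constant so that $T(v_1+v_2)\le\frac12$.

Let $\beta:\R\to[0,1]$ be smooth, equal to $0$ to the left of $\max\operatorname{supp}b_1$ and to $1$ to the right of $\min\operatorname{supp}b_2$. Define
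\[
f(y)=b_1(l(y))\,w_1+b_2(l(y))\,w_2,\qquad H(y)=\big(1-\beta(l(y))\big)H_1+\beta(l(y))H_2.
\]
Let $M$ be the martingale $\int_0^t(T-r)^{-1/2}dW_r$ stopped when it reaches $\pm1$. This happens before $T$ a.s. Take $\xi=M_Ta$. A first solution is
\[
Y_t=M_ta,\qquad dK_t=\big(b_1(M_t)\nu_1+b_2(M_t)\nu_2\big)dt,
\]
because $H(Y)\,dK=f(Y)\,dt$. A second one is
\[
\tilde Y_t=M_ta+(T-t)\big(v_1(M_t)w_1+v_2(M_t)w_2\big),\qquad\tilde K=0.
\]
Indeed $l(\tilde Y)=M$, and It\^o's formula shows that the drift of $\tilde Y$ is $-f(\tilde Y)$. With $\lambda=(T-t)(v_1+v_2)(M_t)\le\frac12$, we have for $|M_t|<1$
\[
\tilde Y_t=(1-\lambda)\frac{M_ta}{1-\lambda}+\lambda\Big(q+\frac{v_1-v_2}{v_1+v_2}(M_t)\,w\Big)\in\cO.
\]
Finally $\tilde Y_0\ne Y_0$. For $\eps$ small the point in parentheses is interior to $\cO$, so $\tilde Y_0$ is interior, whereas $Y_0=0\in\Bd(\cO)$.

\medskip
$(b)$ Here $c,C$ denote constants depending only on $\alpha$ and $T$. The Weierstrass function $w(s)=-\sum_{n\ge1}2^{-n\alpha}\cos(2^ns)$ is $\alpha$-H\"older and $\pi$-periodic, with mean zero. Let $\kappa=1+c_1w$, where $c_1>0$ is such that $\frac12\le\kappa\le\frac32$. Identify $\R^2$ with $\mathbb C$ and define a curve by $\mathbf c'(s)=\exp(i\int_0^s\kappa)$. Since $\mathbf c'(s+\pi)=-\mathbf c'(s)$, the curve is closed, of length $2\pi$. It bounds a convex set $\cO$ with $C^{2,\alpha}$ boundary. The outward normal $\nu$ satisfies $\mathbf c'=i\nu$ and $\mathbf c''=-\kappa\nu$. We extend $\nu$ to a bounded Lipschitz function on $\R^2$.

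For $x\in2\pi2^{-j}\mathbb Z$ and $0<u\le2^{-j}$,
\[
w(x+u)-w(x)\ge\sum_{n\ge j}2^{-n\alpha}(1-\cos2^nu)-u\sum_{n<j}2^{n(1-\alpha)}\ge u^\alpha\big(c-C(2^ju)^{1-\alpha}\big),
\]
where we kept the term with $2^nu\in[1,2)$. By H\"older continuity there is $\eps\in(0,1)$ such that
\begin{equation}\label{rough}
\kappa(x+u)-\kappa(x)\ge cu^\alpha\quad\text{if }0<u\le\eps2^{-j}\text{ and }\operatorname{dist}(x,2\pi2^{-j}\mathbb Z)\le\eps u.
\end{equation}

Fix a smooth $2\pi$-periodic $\beta\ge0$ with mean $\eps/3$, supported within distance $\eps^2/6$ of $2\pi\mathbb Z$. For $j\ge j_0$ let $t_j\uparrow T$ with $t_{j+1}-t_j=2^{-j(1-\alpha)}$. Put $G(t,x)=2^{-j\alpha}\beta(2^jx)$ on $[t_j,t_{j+1})$, $G=0$ before $t_{j_0}$, and
\[
U(t,x)=\E\int_t^TG(r,x+W_r-W_t)\,dr.
\]
The function $\beta-\eps/3$ is the second derivative of a smooth periodic function. By It\^o's formula, replacing $\beta$ by its mean therefore changes the contribution of the $j$-th interval by $O(4^{-j})$. Also $|\partial_xU|\le C\sup G$. So, for $j_0$ large, $|\partial_xU|\le\frac12$ and
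\[
\tfrac16\eps2^{-j}\le U\le\eps2^{-j}\quad\text{on }[t_j,t_{j+1})\times\R.
\]
By \eqref{rough}, $\kappa(x+U)-\kappa(x)\ge cG$ wherever $G>0$. Consequently the process
\[
\lambda_t=\frac{2G}{\big(\kappa(x+U)-\kappa(x)\big)(1+\partial_xU)^2}\bigg|_{x=W_t}\qquad(\lambda_t=0\text{ if }G(t,W_t)=0)
\]
is bounded. Let $H(t)$ be multiplication by $1+i\lambda_t$, and set
\[
\xi=\mathbf c(W_T),\qquad f(t,y,z)=\Big[3+i\lambda_t\Big(3-\tfrac12\kappa(W_t)(|z|\wedge2)^2\Big)\Big]\nu(y).
\]
These data satisfy (A1)--(A3). Suppose that a real process $S$ satisfies $S_T=W_T$ and
\[
dS_t=-\tfrac12\lambda_t\big(\kappa(S_t)-\kappa(W_t)\big)z_t^2\,dt+z_t\,dW_t,\qquad|z_t|\le\tfrac32.
\]
By It\^o's formula, $Y=\mathbf c(S)$ is then a solution of \eqref{BSVI}, with $dK=(3-\frac12\kappa(S)z^2)\nu(Y)\,dt$; the coefficient of $\nu$ is positive. Both $S_t=W_t$ and $S_t=W_t+U(t,W_t)$ have the required form. They give different solutions, since $0<U<2\pi$ on $[t_{j_0},T)\times\R$.
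\end{proof}

For smooth symmetric $H$, Theorems \ref{wp} and \ref{counter} leave one case undecided: the boundary has a unique normal at every non-extreme point, but fails to be $C^3$ near one of these points.

\end{document}
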